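\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}
\usepackage[numbers]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Dom}{\mathcal D}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\nin}{\nu_{\mathrm{in}}}
\newcommand{\nout}{\nu_{\mathrm{out}}}

\title{A short proof of invariance for PDMP samplers\\ with piecewise-smooth targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Samplers built from piecewise-deterministic Markov processes can target a discontinuous
density if the velocity is suitably updated at each discontinuity. Chevallier, Power, Wang
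and Fearnhead showed that it is enough for this update, preceded by a reversal of the velocity,
to preserve an explicit weighted velocity distribution. We give a short, self-contained proof
of their theorem. One inequality, obtained from the product rule on a line segment, is summed
over the number of events. It shows that the law of the process started from the target is
dominated by the target, and the two are then equal because both have mass one. The proof needs
neither a description of the domain of a generator nor a multidimensional integration by parts.
It also dispenses with several of the original assumptions, including all of those on how
straight lines meet the boundary.

\medskip
\noindent{\bf Keywords:} Bouncy particle sampler; Discontinuous density; Invariant distribution;
Markov chain Monte Carlo; Piecewise-deterministic Markov process; Zig-Zag Process.

\section{Introduction}

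The Bouncy Particle Sampler \cite{BVD}, the Zig-Zag Process \cite{BFR} and the Coordinate
Sampler \cite{WR} are Monte Carlo algorithms based on \emph{piecewise-deterministic Markov
processes} (PDMPs). In each of them a particle travels in a straight line and changes velocity
at random times, at a rate computed from the gradient of the target density. A jump in the
density is invisible to this rate, so a separate rule is needed when the particle meets one.
Such rules were proposed for restricted domains in \cite{Restricted}. For general
piecewise-smooth densities, Chevallier, Power, Wang and Fearnhead \cite[Theorem~3]{CPWF} proved
that a simple condition on the rule makes the target invariant. That theorem is the subject of
this paper. (Numbered references to \cite{CPWF} are to the arXiv version of November 2021.)

The usual way to prove invariance is to show that the generator integrates to zero on a large
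enough class of functions. For smooth targets this can be done by finding a core \cite{DGM}. In
the presence of boundaries, \cite{CPWF} works with the whole domain of the strong generator.
One part of the argument shows that this domain is large enough, through strong continuity,
separation of measures and the removal of an exceptional set of times. A second part uses
Davis's description of the extended generator \cite[(26.14)]{Davis} to show that functions in
the domain are absolutely continuous along lines and obey a boundary condition. A third part
proves an integration by parts theorem for functions with only this much regularity. Generators
are also the basis of the treatments in \cite{Koskela} and \cite{BGRS}, which use skew detailed
balance at the boundary. Recently, \cite{SHK} extended the method of \cite{CPWF} to non-linear
flows by means of a Gauss--Green formula along the flow.

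We avoid all three parts by proving an inequality in place of an identity. Start the process
from the target $\mu$ and sort its trajectories by the number of events they have undergone.
Each event removes mass and reinserts it elsewhere, and the hypotheses say that the reinserted
mass is exactly what is needed to maintain $\mu$. A telescoping sum then gives $\mu P_t\le\mu$,
where $P_t$ is the transition kernel. Since every term in the sum is non-negative, no regularity
of the test function and no integrability of the boundary terms has to be checked.

The ingredients have clear precedents. Induction on the number of jumps, followed by
conservation of mass, is the classical way to pass from the balance equations of a
continuous-time Markov chain to invariance; see \cite{Miller,Kelly}. The stationary laws of a
PDMP and of its jump chain are related in \cite{Costa} and \cite[Section~34]{Davis}. Closest in
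spirit is the work of Gwi\.zd\.z and Tyran-Kami\'nska \cite{GT}, who study densities of PDMPs
with boundary using integration along the flow, Green's identity and a perturbation theorem for
substochastic semigroups on $L^1$. Our Lemma~\ref{lem:flight} is a one-sided relative of Green's
identity. The contribution here is to observe that this elementary inequality lets the Markov
chain argument run in the presence of boundaries, with no operator theory.

Section~\ref{sec:basic} recalls the process and a change of variables formula.
Section~\ref{sec:general} proves that balance of fluxes implies invariance, and
Section~\ref{sec:piecewise} deduces the theorem of \cite{CPWF}. Some by-products are discussed
in Section~\ref{sec:discussion}. The appendix checks that our geometric assumptions follow from
the original ones.

\section{PDMP preliminaries}\label{sec:basic}

\subsection{Construction of the process}

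We use the construction of Davis \cite[Section~24]{Davis} with straight-line motion. Let $K$ be
countable and let $U_k\subset\R^d$, $k\in K$, be open. For $z=(k,x,v)\in K\times\R^d\times\R^d$
and $s\in\R$, write
\[
 z_s=(k,x+sv,v),\qquad E^0=\{(k,x,v):x\in U_k\}.
\]
A triple $z$ with $x\in\partial U_k$ is an \emph{exit state} if $z_{-s}\in E^0$ for all small
$s>0$. It is an \emph{entrance state} if it is not an exit state and $z_s\in E^0$ for all small
$s>0$. These states form Borel sets $\Gamma$ and $\Gin$ respectively, and the state space is
$E=E^0\cup\Gin$.

The process $(Z_t)$ is specified by a measurable rate $\lambda:E\to[0,\infty)$ and a Markov
kernel $Q$ from $E\cup\Gamma$ to $E$. Put
\[
 \tau(z)=\inf\{s>0:z_s\notin E^0\},\qquad
 G(r,s)=\exp\Big(-\int_r^s\lambda(z_u)\dif u\Big),
\]
where $e^{-\infty}=0$ and the dependence of $G$ on $z$ is suppressed. From $z\in E$ the process
follows $z_s$ until the first event time $T_1$. This time has density $\lambda(z_s)G(0,s)$ on
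$(0,\tau(z))$ and an atom of size $G(0,\tau(z))$ at $\tau(z)\in(0,\infty]$. At time $T_1$ a new
state is drawn from $Q(\cdot|z_{T_1})$ and the construction restarts. Let $N_t$ be the number of
events in $[0,t]$.

Davis's standard conditions \cite[(24.8)]{Davis} are assumed throughout \cite{CPWF}, and we need
two consequences of them. First, for each $z\in E$ the function $s\mapsto\lambda(z_s)$ is
integrable on some interval $[0,\varepsilon)$, so that the law of $T_1$ above is a probability
distribution. Second, $N_t<\infty$ almost surely from every starting point.

We write $P_tf(z)=\E_z[f(Z_t)]$, $Qf(z)=\int f\dif Q(\cdot|z)$ and $\nu(f)=\int f\dif\nu$. The
strong generator is $Af=\lim_{h\downarrow0}(P_hf-f)/h$, and its domain $\Dom(A)$ consists of the
bounded measurable $f$ for which this limit exists uniformly on $E$.

\subsection{Crossings of the boundary}

\begin{assumption}\label{ass:surface}
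The set $S=\bigcup_k\partial U_k$ is a countable disjoint union of Borel sets, each contained in
a $C^1$ hypersurface.
\end{assumption}

Let $\sigma$ be surface measure on $S$, and let $n(x)$ be a unit normal at $x$ to the
hypersurface assigned to $x$. The only geometric fact we need is the following case of the area
formula.

\begin{lemma}\label{lem:cross}
For each $v\in\R^d$ and each measurable $F:S\times\R\to[0,\infty]$,
\[
 \int_{\R^d}\ \sum_{s:\,x+sv\in S}F(x+sv,s)\dif x
 =\int_\R\int_S F(y,s)\,|\langle n(y),v\rangle|\,\sigma(\mathrm dy)\dif s .
\]
\end{lemma}

\begin{proof}
By countable additivity we may replace $S$ by a single $C^1$ graph. The sum runs over the
preimages of $x$ under the map $(y,s)\mapsto y-sv$, whose Jacobian is $|\langle n(y),v\rangle|$.
Where the Jacobian is non-zero the map is a local diffeomorphism. Splitting this set into
countably many small Borel pieces reduces the claim there to the ordinary change of variables
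formula. The set where the Jacobian vanishes contributes nothing to the right-hand side. It
contributes nothing to the left-hand side either, since its image is null by Sard's lemma.
\end{proof}

\section{A flux criterion for the invariant measure}\label{sec:general}

Let $p$ be a probability measure on $\R^d$, the velocity distribution. For each $k$, let
$\pi_k\ge0$ be $C^1$ on $\bar U_k$, with $\sum_k\int_{U_k}\pi_k\dif x=1$. For $z=(k,x,v)$ set
\[
 \pi(z)=\pi_k(x),\qquad \beta(z)=\lambda(z)\pi_k(x)+\langle v,\nabla\pi_k(x)\rangle .
\]
Let $m$ be the measure $\mathrm dx\,p(\mathrm dv)$ on $E^0$. The target is the probability
measure $\mu=\pi m$. On each set $\{k\}\times\partial U_k\times\R^d$ define the boundary flux
\[
 \gamma(\mathrm dz)=\pi_k(x)\,|\langle n(x),v\rangle|\,\sigma(\mathrm dx)\,p(\mathrm dv).
\]
In this section we suppose that Assumption~\ref{ass:surface} holds and that $\beta\ge0$
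$m$-almost everywhere. We can then define two positive, possibly infinite, measures
\[
 \nout=\lambda\mu+1_\Gamma\,\gamma,\qquad \nin=\beta m+1_{\Gin}\,\gamma .
\]
Informally, $\nout$ is the rate at which events remove mass from $\mu$, and $\nin$ is the rate
at which mass must be supplied to keep $\mu$ unchanged.

\subsection{The process up to its first event}

\begin{lemma}\label{lem:flight}
Let $g$ on $E$ and $(t,z)\mapsto q_t(z)$ on $[0,\infty)\times(E\cup\Gamma)$ be bounded,
non-negative and measurable, and let
\begin{equation}\label{eq:w}
 w_t(z)=\E_z\big[g(z_t)1_{T_1>t}+q_{t-T_1}(z_{T_1})1_{T_1\le t}\big],\qquad z\in E.
\end{equation}
Then for all $t>0$,
\begin{equation}\label{eq:flight}
 \mu(w_t)+\int_0^t\nin(w_s)\dif s\ \le\ \mu(g)+\int_0^t\nout(q_s)\dif s .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z=(k,x,v)$, with $x$ anywhere in $\R^d$. Write $\pi(s),\lambda(s),\beta(s)$ for the values
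of these functions at $z_s$, and put $w(s)=w_{t-s}(z_s)$ and $q(s)=q_{t-s}(z_s)$. By Fubini's
theorem, after discarding a null set of $(x,v)$ we have $\beta(s)\ge0$ for almost every $s$ in
the open set $I=\{s\in(0,t):z_s\in E^0\}$.

Let $(a,b)$ be a component of $I$. On it $\beta=\pi'+\lambda\pi$. If $a\le r\le s\le b$ and
$G(r,s)>0$, the product rule for $u\mapsto\pi(u)G(u,s)$ gives
\[
 \pi(r)G(r,s)+\int_r^s\beta(u)G(u,s)\dif u=\pi(s).
\]
If $G(a,s)>0$, take $r=a$. If not, drop the first term and let $r$ decrease to
$\inf\{r:G(r,s)>0\}$, below which the integrand is zero. In both cases
\begin{equation}\label{eq:duhamel}
 \pi(a)G(a,s)+\int_a^s\beta(r)G(r,s)\dif r\le\pi(s),\qquad a\le s\le b .
\end{equation}

If $z_b\in\Gamma$, put $c=q(b)$. Otherwise $b=t$ and $z_t\in E^0$, and we put $c=g(z_t)$. By the
law of $T_1$, for every $r\in[a,b)$ with $z_r\in E$,
\[
 w(r)=\int_r^bG(r,s)\lambda(s)q(s)\dif s+G(r,b)\,c .
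\]
Substitute this into the left-hand side below and exchange the order of integration. The
coefficients of $\lambda(s)q(s)$ and of $c$ are bounded by \eqref{eq:duhamel}, at $s$ and at $b$
respectively, and we obtain
\[
 1_{z_a\in E}\,\pi(a)w(a)+\int_a^b\beta(r)w(r)\dif r
 \ \le\ \pi(b)\,c+\int_a^b\lambda(s)\pi(s)q(s)\dif s .
\]

Now add over the components of $I$. Every $s\in(0,t)$ with $z_s\in\Gin$ is a left endpoint, and
so is $s=0$ when $z\in E^0$. Hence
\begin{multline*}
 1_{z\in E^0}\,\pi(z)w_t(z)+\int_I\beta(s)w(s)\dif s
 +\sum_{0<s<t,\ z_s\in\Gin}\pi(s)w(s)\\
 \le\ 1_{z_t\in E^0}\,\pi(z_t)g(z_t)+\int_I\lambda(s)\pi(s)q(s)\dif s
 +\sum_{0<s\le t,\ z_s\in\Gamma}\pi(s)q(s).
\end{multline*}
Integrate over $x\in\R^d$, using translation invariance for the first two terms on each side and
Lemma~\ref{lem:cross} for the sums. Then integrate against $p$ and sum over $k$. The three terms
on the left become
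\[
 \mu(w_t),\qquad \int_0^t\!\int_{E^0}\beta\,w_{t-s}\dif m\dif s,\qquad
 \int_0^t\!\int_{\Gin}w_{t-s}\dif\gamma\dif s,
\]
and those on the right become
\[
 \mu(g),\qquad \int_0^t\!\int_{E^0}\lambda\,q_{t-s}\dif\mu\dif s,\qquad
 \int_0^t\!\int_{\Gamma}q_{t-s}\dif\gamma\dif s .
\]
Replacing $s$ by $t-s$ gives \eqref{eq:flight}.
\end{proof}

\subsection{Summing over events}

\begin{theorem}\label{thm:flux}
If $\nout Q=\nin$, then $\mu P_t=\mu$ for all $t>0$.
\end{theorem}

\begin{proof}
Fix a measurable set $B\subset E$ and $t>0$, and put
\[
 w^j_s(z)=\P_z(Z_s\in B,\ N_s=j),\qquad a_j=\int_0^t\nin(w^j_s)\dif s .
\]
Then $w^0$ has the form \eqref{eq:w} with $g=1_B$ and $q=0$. Conditioning on the first event
shows that $w^{j+1}$ has this form with $g=0$ and $q_s=Qw^j_s$. Since
$\nout(Qw^j_s)=\nin(w^j_s)$, Lemma~\ref{lem:flight} gives
\[
 \mu(w^0_t)+a_0\le\mu(B),\qquad \mu(w^{j+1}_t)+a_{j+1}\le a_j\quad(j\ge0).
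\]
By induction, $\sum_{j\le J}\mu(w^j_t)+a_J\le\mu(B)$ for every $J$. As $N_t$ is almost surely
finite, letting $J\to\infty$ yields $\mu P_t(B)\le\mu(B)$. The same holds for the complement of
$B$, and both measures have mass one, so $\mu P_t(B)=\mu(B)$.
\end{proof}

\section{Samplers for piecewise-smooth densities}\label{sec:piecewise}

Now let the $U_k$ be disjoint, so that the $\pi_k$ are the pieces of a single density on $\R^d$.
The boundary condition of \cite{CPWF} refers to the two regions that meet at a typical point of
$S$.

\begin{assumption}\label{ass:sides}
For $\sigma$-almost every $x\in S$ there are labels $k_1(x)\ne k_2(x)$, and a choice of sign for
$n(x)$, such that whenever $\langle n(x),v\rangle>0$ we have $x-sv\in U_{k_1(x)}$ and
$x+sv\in U_{k_2(x)}$ for all small $s>0$.
\end{assumption}

Assumptions~\ref{ass:surface} and~\ref{ass:sides} both hold in the setting of \cite{CPWF}; see
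Appendix~\ref{app:geometry}. At such a point $x$, call $v$ \emph{transversal} if
$\langle n(x),v\rangle\ne0$. For transversal $v$, let $k(x,v)$ be the label of the region into
which $v$ points. Thus $k(x,v)=k_2(x)$ if $\langle n(x),v\rangle>0$, and $k(x,v)=k_1(x)$ if
$\langle n(x),v\rangle<0$. Because the regions are disjoint,
\begin{equation}\label{eq:states}
\begin{split}
 &(k(x,v),x,v)\ \text{is the only state of $E$ at $x$ with velocity $v$},\\
 &(k(x,v),x,-v)\ \text{is the only state of $\Gamma$ at $x$ with velocity $-v$},
\end{split}
\end{equation}
and the first of these lies in $\Gin$. Following \cite{CPWF}, define a measure on the
transversal velocities by
\[
 l_x(\mathrm dv)=\pi_{k(x,v)}(x)\,|\langle n(x),v\rangle|\,p(\mathrm dv),
\]
and let $Q'_x(\cdot|v)$ be the law of the new velocity under $Q(\cdot\,|\,k(x,v),x,-v)$. In
words, $Q'_x$ reverses the velocity and then applies the boundary update.

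\begin{theorem}[{\cite[Theorem~3]{CPWF}}]\label{thm:main}
Let Assumptions~\ref{ass:surface} and~\ref{ass:sides} hold, and let $\mu(\lambda)<\infty$.
Suppose that $p$ is symmetric under $v\mapsto-v$, that events at the boundary leave the position
unchanged, and that
\begin{enumerate}[label=(\roman*)]
\item\label{it:interior} for all $f\in\Dom(A)$,
\[
 -\int_{E^0}f\,\langle v,\nabla\pi_k(x)\rangle\dif m+\int_{E^0}\lambda\,(Qf-f)\dif\mu=0;
\]
\item\label{it:boundary} $l_xQ'_x=l_x$ for $\sigma$-almost every $x\in S$.
\end{enumerate}
Then $\mu$ is an invariant distribution of the process, and $\int_EAf\dif\mu=0$ for all
$f\in\Dom(A)$.
\end{theorem}

\begin{proof}
We check the balance condition of Theorem~\ref{thm:flux} separately for the two kinds of event.

\emph{Interior events.} The integrals in \ref{it:interior} exist for $f=1$, so
$\eta=(\lambda\mu)Q-\beta m$ is a finite signed measure on $E$. Condition~\ref{it:interior} says
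that $\eta(f)=0$ for $f\in\Dom(A)$. To see that $\eta=0$ we use the standard smoothing of a
semigroup. Take $g$ bounded and continuous, take $\varphi\in C_c^\infty(0,\infty)$ with integral
one, and let $f_\varepsilon=\int\varphi(s)P_{\varepsilon s}g\dif s$. Then
$P_hf_\varepsilon=\int\varphi(s-h/\varepsilon)P_{\varepsilon s}g\dif s$ is differentiable in $h$
in the uniform norm, so $f_\varepsilon\in\Dom(A)$. Paths are right-continuous, so
$f_\varepsilon\to g$ boundedly and pointwise as $\varepsilon\downarrow0$. Hence $\eta(g)=0$ for
all such $g$, which gives
\begin{equation}\label{eq:interior}
 (\lambda\mu)Q=\beta m .
\end{equation}
In particular $\beta\ge0$ $m$-almost everywhere.

\emph{Boundary events.} For measurable $f\ge0$ on $E$,
\begin{align*}
 \int_\Gamma Qf\dif\gamma
 &=\int_S\int Qf(k(x,v),x,-v)\,l_x(\mathrm dv)\,\sigma(\mathrm dx)\\
 &=\int_S\int f(k(x,v'),x,v')\,(l_xQ'_x)(\mathrm dv')\,\sigma(\mathrm dx)
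 =\int_{\Gin}f\dif\gamma .
\end{align*}
The first equality uses \eqref{eq:states} and the symmetry of $p$. For the second, the position
does not change and, by \ref{it:boundary}, the new velocity $v'$ is almost surely transversal,
so \eqref{eq:states} identifies the new state. The third is \ref{it:boundary} together with
\eqref{eq:states}.

Adding this identity to \eqref{eq:interior} gives $\nout Q=\nin$, and Theorem~\ref{thm:flux}
shows that $\mu$ is invariant. Finally, for $f\in\Dom(A)$, uniform convergence gives
$\mu(Af)=\lim_{h\downarrow0}\mu(P_hf-f)/h=0$.
\end{proof}

\begin{remark}
The statement in \cite{CPWF} leaves the class of functions in \ref{it:interior} implicit, and we
have taken the class $\Dom(A)$ used in its proof. If \ref{it:interior} is assumed for all bounded
measurable $f$, then it is simply \eqref{eq:interior} and the smoothing step can be omitted.
\end{remark}

\section{Discussion}\label{sec:discussion}

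Theorem~\ref{thm:main} has the full conclusion of \cite[Theorem~3]{CPWF} under fewer hypotheses.
We have not used Assumption~4 of that paper, which limits the number of times a line crosses the
boundary and the size of the set of tangencies. Nor have we used the conditions in its Theorem~1
that rates be locally bounded and that $Q$ preserve compact supports. The boundary may have
countably many pieces, and the total flux through it may be infinite. The smoothness of $\pi_k$
enters only through the product rule leading to \eqref{eq:duhamel}, for which absolute continuity
on $[a,b]$ is enough. This confirms the relaxations suggested in \cite[Section~8]{CPWF}, where
the use of Sard's theorem for tangencies was also anticipated.

The same inequality controls explosion. Lemma~\ref{lem:flight} concerns only the first event, so
it holds without the assumption that $N_t$ is finite. Suppose that $\nout Q=\nin$, and repeat the
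proof of Theorem~\ref{thm:flux} with $w^j_s(z)=\P_z(N_s\ge j)$. Again $w^{j+1}$ has the form
\eqref{eq:w} with $g=0$ and $q_s=Qw^j_s$, while now $w^0=1$. Therefore
\[
 \E_\mu[N_t]=\sum_{j\ge1}\mu(w^j_t)\le a_0=t\,\nin(E).
\]
If $\nin(E)<\infty$, the process started from $\mu$ thus has finitely many events in bounded
time, which is all that the proof of Theorem~\ref{thm:flux} requires. In this case non-explosion
need not be assumed there.

We have treated straight-line motion only, as does the theorem we set out to prove. The general
criterion \cite[Theorem~1]{CPWF} and the formula \cite[Theorem~2]{CPWF} are bypassed, not
reproved. Uniqueness of the invariant distribution and ergodicity require further assumptions,
and are addressed neither here nor in the original theorem.

\begin{thebibliography}{99}

\bibitem{Restricted}
J.~Bierkens, A.~Bouchard-C\^ot\'e, A.~Doucet, A.~B. Duncan, P.~Fearnhead, T.~Lienart,
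G.~Roberts and S.~J. Vollmer.
Piecewise deterministic Markov processes for scalable Monte Carlo on restricted domains.
\emph{Statistics and Probability Letters}, 136:148--154, 2018.

\bibitem{BFR}
J.~Bierkens, P.~Fearnhead and G.~Roberts.
The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data.
\emph{The Annals of Statistics}, 47(3):1288--1320, 2019.

\bibitem{BGRS}
J.~Bierkens, S.~Grazzi, G.~Roberts and M.~Schauer.
Methods and applications of PDMP samplers with boundary conditions.
arXiv:2303.08023, 2023.

\bibitem{BVD}
A.~Bouchard-C\^ot\'e, S.~J. Vollmer and A.~Doucet.
The Bouncy Particle Sampler: a nonreversible rejection-free Markov chain Monte Carlo method.
\emph{Journal of the American Statistical Association}, 113(522):855--867, 2018.

\bibitem{CPWF}
A.~Chevallier, S.~Power, A.~Q. Wang and P.~Fearnhead.
PDMP Monte Carlo methods for piecewise-smooth densities.
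arXiv:2111.05859, 2021. Journal version: \emph{Advances in Applied Probability}, 56, 2024.

\bibitem{Costa}
O.~L.~V. Costa.
Stationary distributions for piecewise-deterministic Markov processes.
\emph{Journal of Applied Probability}, 27(1):60--73, 1990.

\bibitem{Davis}
M.~H.~A. Davis.
\emph{Markov Models and Optimization}. Chapman and Hall, 1993.

\bibitem{DGM}
A.~Durmus, A.~Guillin and P.~Monmarch\'e.
Piecewise deterministic Markov processes and their invariant measures.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 57(3):1442--1475, 2021.

\bibitem{GT}
P.~Gwi\.zd\.z and M.~Tyran-Kami\'nska.
Densities for piecewise deterministic Markov processes with boundary.
arXiv:1906.05610, 2019.

\bibitem{Kelly}
F.~P. Kelly.
Invariant measures and the $q$-matrix.
In \emph{Probability, Statistics and Analysis}, London Mathematical Society Lecture Note
Series 79, pages 143--160. Cambridge University Press, 1983.

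\bibitem{Koskela}
J.~Koskela.
Zig-zag sampling for discrete structures and non-reversible phylogenetic MCMC.
arXiv:2004.08807, 2020.

\bibitem{Miller}
R.~G. Miller.
Stationary equations in continuous time Markov chains.
\emph{Transactions of the American Mathematical Society}, 109:35--44, 1963.

\bibitem{SHK}
H.~Shiba, L.~Hardcastle and K.~Kamatani.
Sticky manifold piecewise deterministic Monte Carlo for Bayesian model averaging.
arXiv:2611.17008, 2026.

\bibitem{WR}
C.~Wu and C.~P. Robert.
Coordinate sampler: a non-reversible Gibbs-like MCMC sampler.
\emph{Statistics and Computing}, 30(3):721--730, 2020.

\end{thebibliography}

\appendix
\section{Comparison of geometric assumptions}\label{app:geometry}

In \cite[Section~5]{CPWF} there are finitely many disjoint regions $U_k$, and their union is
dense. By Assumption~3 of that paper, each $\partial U_k$ is a finite union of patches
$M_i=\phi_i(\overline{W_i})$, where $W_i\subset\R^{d-1}$ is open and $\phi_i$ is a $C^1$
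embedding of a neighbourhood of $\overline{W_i}$. The patches are taken to be closed (see
Assumption~6 there). The sets $\partial W_i$, $M_i\cap M_j$ for $i\ne j$, and
$(\bar U_k)^\circ\setminus U_k$ have Hausdorff dimension at most $d-2$. Making the patches
disjoint gives our Assumption~\ref{ass:surface}.

Our Assumption~\ref{ass:sides} is part of the set-up of \cite[Section~5]{CPWF}, where it is
needed to define $l_x$. For completeness we derive it. Let $D$ be the union, over all regions,
of the sets $\phi_i(\partial W_i)$, $M_i\cap M_j$ and $(\bar U_k)^\circ\setminus U_k$, so that
$\sigma(D)=0$. If $x\in\partial U_k\setminus D$, then near $x$ the set $\partial U_k$ is a $C^1$
graph that cuts a neighbourhood of $x$ into two connected parts. Each part lies either in $U_k$
or outside $\bar U_k$. At least one lies in $U_k$, since $x\in\partial U_k$. They do not both
lie in $U_k$, since $x\notin(\bar U_k)^\circ$.

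Thus every region whose closure contains $x\in S\setminus D$ is locally one side of a $C^1$
graph, and has Lebesgue density $1/2$ at $x$. The regions are disjoint and cover $\R^d$ up to
the Lebesgue-null set $S$. So exactly two of them touch $x$, and their tangent half-spaces at
$x$ are complementary. A line through $x$ transversal to the common tangent plane passes from
one of these regions to the other, which is Assumption~\ref{ass:sides}.

\end{document}
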